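\documentclass{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diverg}{div}

\begin{document}
\title[A short proof of second order regularity]{A short proof of the global second order Sobolev-regularity of $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haarala and Sarsa on the $W^{2,2}$-regularity of $p$-harmonic functions up to the boundary, for $1<p<3+\frac{2}{n-2}$. The boundary enters through an estimate for the Laplacian, which is proved in one chart at a time and carried over to the nonlinear problem by a fixed point argument. Neither a global smoothing of the domain nor any regularity theory for quasilinear equations is needed.
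\end{abstract}
\maketitle

\section{Introduction}

Let $\Om$ be a bounded Lipschitz domain in $\Rn$, $n\ge2$. Given $1<p<\infty$ and $\varphi\in W^{1,p}(\Om)$, the energy $\int_\Om|Dv|^p\,dx$ has exactly one minimizer $u$ in $\varphi+W^{1,p}_0(\Om)$. Equivalently, $u$ is the weak solution of
\begin{equation}\label{eq:Dirichlet}
\begin{cases}
\diverg(|Du|^{p-2}Du)=0&\text{in }\Om,\\
u=\varphi&\text{on }\partial\Om.
\end{cases}
\end{equation}

Manfredi and Weitsman \cite{MW} observed that for $1<p<3+\frac2{n-2}$, that is, for every $p>1$ if $n=2$, the equation satisfies the condition of Cordes \cite{Cordes}. They deduced that $u\in W^{2,2}_{\mathrm{loc}}(\Om)$. Haarala and Sarsa \cite{HS} extended this up to the boundary, in a class of domains that Cianchi and Maz'ya \cite{CM19} had used for problems with homogeneous boundary conditions; see also \cite{CM18}. Related estimates for $-|Du|^\gamma\Delta_p^Nu=f$ with zero boundary values are due to Miao, Peng and Zhou \cite{MPZ}.

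To describe these domains, let $L$ be the Lipschitz constant of $\partial\Om$. We assume that $\partial\Om\in W^{2,1}$, meaning that the local Lipschitz charts have integrable second derivatives, and we write $\B$ for the weak second fundamental form. For $0<r<1$ put
\[
\K_\Om(r):=\sup_{x\in\partial\Om}\ \sup_{E\subset\partial\Om\cap B_r(x)}
\frac{\int_E|\B|\,d\Hn}{\operatorname{cap}_{B_1(x)}(E)},
\]
where $\operatorname{cap}_{B_1(x)}(E)$ is the infimum of $\int|Dv|^2dx$ over all $v\in C^1_0(B_1(x))$ with $v\ge1$ on $E$. Two constants will be used throughout:
\begin{equation}\label{eq:constants}
\kappa:=\Big(\frac{(n-1)(p-2)^2}{n-1+(p-1)^2}\Big)^{1/2}
\quad\text{and}\quad
C_0:=32\sqrt n\,(1+2L)^5.
\end{equation}
In the above range of $p$ we have $\kappa<1$, see Lemma \ref{lem:Cordes}.

\begin{theorem}[Haarala and Sarsa]\label{thm:main}
Let $\Om\subset\Rn$ be a bounded Lipschitz domain with $\partial\Om\in W^{2,1}$, let $1<p<3+\frac2{n-2}$, and suppose that
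\begin{equation}\label{eq:small}
\lim_{r\to0}\K_\Om(r)<\K_0:=\frac{1-\kappa^2}{C_0}.
\end{equation}
Then for every $\varphi\in W^{1,p}(\Om)\cap W^{2,2}(\Om)$ the solution $u$ of \eqref{eq:Dirichlet} belongs to $W^{2,2}(\Om)$, and
\begin{equation}\label{eq:main}
\|Du\|_{W^{1,2}(\Om;\Rn)}\le C\big(\|D\varphi\|_{W^{1,2}(\Om;\Rn)}+\|D\varphi\|_{L^p(\Om;\Rn)}\big)
\end{equation}
with $C=C(n,p,\Om)$.
\end{theorem}

This is \cite[Theorem 1.1]{HS}, with a threshold $\K_0$ that is explicit and does not depend on the diameter of $\Om$.

The proof in \cite{HS} integrates a differential inequality for smooth solutions, and then removes regularizations of the operator, the data and the domain one after another. It depends on two substantial results. One is the smoothness up to the boundary of solutions to the regularized quasilinear problem. The other is the existence of smooth domains $\Om_m\to\Om$ with uniform control of $\K_{\Om_m}$, see \cite[Lemma 5.2]{CM19} and Antonini's paper \cite{Antonini}, which is devoted to this construction. The purpose of this note is to prove the theorem without either of them.

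The idea is to keep the geometry and the nonlinearity apart. We first prove that, for $\lambda$ large,
\begin{equation}\label{eq:idea}
\|D^2w\|_{L^2(\Om)}\le\mu\|\Delta w-\lambda w\|_{L^2(\Om)},\qquad\text{with }\kappa\mu<1,
\end{equation}
whenever $w\in W^{1,2}_0(\Om)$ and $\Delta w\in L^2(\Om)$. This estimate can be localized, so it is enough to mollify one boundary chart at a time. The Hessian of a mollified chart is an average of translates of the original Hessian, and therefore inherits the trace inequality encoded in $\K_\Om$. Different charts never have to be glued together.

After that the domain stays fixed. Let $u_\epsilon$ minimize a regularized energy $\int_\Om F_\epsilon(Dv)\,dx$. Since $\kappa\mu<1$, a fixed point theorem produces a function $v\in W^{2,2}(\Om)$ with boundary values $\varphi$ such that
\[
\diverg DF_\epsilon(Dv)=c(x)(v-u_\epsilon)\quad\text{for some }c>0.
\]
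Testing with $v-u_\epsilon$ shows that $v=u_\epsilon$. This gives the regularity of $u_\epsilon$ and the estimate at once, and Fatou's lemma takes care of the limit $\epsilon\to0$.

The individual ingredients are known; what we contribute is their arrangement. The use of Cordes' condition together with the trace inequality for this problem comes from \cite{HS}. Lemma \ref{lem:boundary} is the classical computation of Kadlec and Talenti \cite{Kadlec,Talenti}, see also \cite[Section 3.1]{Grisvard}. Lemma \ref{lem:Mazya} and its proof are Maz'ya's \cite{Mazya}. The mollified charts are also the starting point of \cite{Antonini}. Treating a Cordes operator as a perturbation of $\Delta$ is the method of Talenti and Campanato \cite{Talenti,Campanato}, and Smears and S\"uli \cite{SS} compare with $\Delta-\lambda$. The closest precedent for our nonlinear step is the work of Benatti and Violo \cite{BV}, who combine a Cordes-type condition with Schauder's fixed point theorem for the $p$-Laplacian on RCD spaces. Attouchi and Ruosteenoja \cite{AR} use a term of the form $\lambda(v-u)$ to single out a given solution. Our $F_\epsilon$ is a variant of a regularization in \cite{CM14}.

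Sections \ref{sec:Cordes}--\ref{sec:trace} contain four elementary lemmas. We prove \eqref{eq:idea} in Section \ref{sec:linear}, treat $u_\epsilon$ in Section \ref{sec:regularized}, and conclude in Section \ref{sec:proof}. Apart from the direct method and the basic theory of Sobolev spaces on Lipschitz domains, only two textbook facts are used without proof.
\begin{itemize}
\item[(A)] A $W^{1,2}$-solution of $\Delta w=f$, with $f\in C^\infty(\Rn)$, is smooth in the interior and up to any smooth open portion of the boundary on which its trace vanishes \cite[Theorems 4.16 and 4.18]{McLean}.
\item[(B)] (Schauder--Tychonoff) A continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point \cite[Theorem 5.28]{Rudin}.
\end{itemize}

We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $B_r=B_r(0)$. For matrices, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the Hilbert--Schmidt inner product and norm. The norm of $L^2(\Om)$ is denoted by $\|\cdot\|$. The letter $C$ stands for constants that depend only on $n$, $p$ and $\Om$.

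\section{Cordes' condition}\label{sec:Cordes}

\begin{lemma}\label{lem:Cordes}
If $1<p<3+\frac2{n-2}$, then $\kappa<1$. Moreover, let $A$ be a symmetric matrix with eigenvalues $a,\dots,a,a\tau$, where $a>0$ and $\tau$ lies between $1$ and $p-1$. Then $\gamma:=\tr A/|A|^2$ is positive and
\[
|I-\gamma A|\le\kappa.
\]
\end{lemma}

\begin{proof}
We compute
\[
|I-\gamma A|^2=n-\frac{(\tr A)^2}{|A|^2}=\frac{(n-1)(\tau-1)^2}{n-1+\tau^2}.
\]
For $\tau>0$ the derivative of the last expression has the sign of $\tau-1$. Hence the expression is at most its value at $\tau=p-1$, which is $\kappa^2$. It is less than $1$ exactly when $(n-2)\tau<2(n-1)$, and for $\tau=p-1$ this is the assumption on $p$.
\end{proof}

\section{A boundary identity}\label{sec:boundary}

\begin{lemma}\label{lem:boundary}
Let $\psi\in C^\infty(\R^{n-1})$ and $G=\{x_n>\psi(x')\}$. If $z\in C^\infty(\overline G)$ has bounded support and vanishes on $\partial G$, then
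\[
\int_G|D^2z|^2dx\le\int_G(\Delta z)^2dx+\sqrt n\int_{\R^{n-1}}|D^2\psi(x')|\,|Dz(x',\psi(x'))|^2dx'.
\]
\end{lemma}

\begin{proof}
Let $N=(-D\psi,1)$ be the inner normal, and let $P=I-N\otimes N/|N|^2$. Write $z=(x_n-\psi)\zeta$ with $\zeta\in C^\infty(\overline G)$, and regard $\psi$ as a function on $\Rn$. On $\partial G$ we have
\[
Dz=\zeta N\quad\text{and}\quad D^2z=N\otimes D\zeta+D\zeta\otimes N-\zeta D^2\psi.
\]
Since $PN=0$, it follows that
\[
\la\Delta z\,Dz-D^2z\,Dz,N\ra=\zeta|N|^2\la P,D^2z\ra=-|Dz|^2\la P,D^2\psi\ra.
\]
Now $|D^2z|^2-(\Delta z)^2=\diverg(D^2z\,Dz-\Delta z\,Dz)$, so the divergence theorem gives
\[
\int_G\big(|D^2z|^2-(\Delta z)^2\big)dx=-\int_{\R^{n-1}}\la P,D^2\psi\ra\,|Dz(x',\psi(x'))|^2dx'.
\]
The claim follows because $|P|\le\sqrt n$.
\end{proof}

\section{Weighted trace inequalities}\label{sec:trace}

From now on the hypotheses of Theorem \ref{thm:main} are in force. We fix $K$ with $\lim_{r\to0}\K_\Om(r)<K<\K_0$.

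\begin{lemma}\label{lem:Mazya}
Let $x_0\in\partial\Om$, and let $r\in(0,1)$ be such that $\K_\Om(r)\le K$. Every Lipschitz function $v$ with compact support in $B_r(x_0)$ satisfies
\[
\int_{\partial\Om}v^2|\B|\,d\Hn\le16K\int_{\Rn}|Dv|^2dx.
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, the function $\min\{(2^{-k}|v|-1)_+,1\}$ equals $1$ on the compact set $E_k=\partial\Om\cap\{|v|\ge2^{k+1}\}$. Its mollifications, multiplied by constants tending to $1$, are admissible for the capacity of $E_k$. Thus
\[
4^k\int_{E_k}|\B|\,d\Hn\le K\int_{\{2^k<|v|<2^{k+1}\}}|Dv|^2dx.
\]
Sum over $k$, and use that $v^2\le16\cdot4^k$ on $E_k\setminus E_{k+1}$.
\end{proof}

Next we transfer this inequality to a mollified chart. Fix a boundary point and move it to the origin by a rigid motion. We may choose the coordinates and $r\in(0,1)$ so that $\K_\Om(r)\le K$ and
\[
\Om\cap B_r=\{x_n>g(x')\}\cap B_r,
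\]
where $g\colon\R^{n-1}\to\R$ is $L$-Lipschitz, $g(0)=0$, and $g\in W^{2,1}(\{|x'|<r\})$. Let $\Gamma=I+Dg\otimes Dg$. In an orthonormal frame, $\B=\pm(1+|Dg|^2)^{-1/2}\,\Gamma^{-1/2}D^2g\,\Gamma^{-1/2}$. Consequently
\begin{equation}\label{eq:B}
|D^2g|\le(1+L^2)^{3/2}|\B|\le(1+2L)^3|\B|.
\end{equation}
Let $\rho_j$ be a standard mollifier on $\R^{n-1}$, supported in $\{|h|\le1/j\}$, and set
\[
g_j:=\rho_j*g+\frac Lj,\qquad G_j:=\{x_n>g_j(x')\},\qquad s:=\frac r{4+5L}.
\]
Then $g_j$ is smooth and $L$-Lipschitz, and $g\le g_j\le g+2L/j$.

\begin{lemma}\label{lem:mollified}
If $j\ge1/s$ and $v\colon\overline{G_j}\to\R$ is a Lipschitz function that vanishes outside $B_s$, then
\[
\int_{\R^{n-1}}|D^2g_j(x')|\,v(x',g_j(x'))^2dx'\le32(1+2L)^5K\int_{G_j}|Dv|^2dx.
\]
\end{lemma}

\begin{proof}
For $|h|\le1/j$ define $\Psi\colon\Rn\to\overline{G_j}$ by
\[
\Psi(y):=\big(y'+h,\ g_j(y'+h)+|y_n-g(y')|\big),
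\]
and let $v_h:=v\circ\Psi$. The map $\Psi$ is $(1+2L)$-Lipschitz, and it takes each side of the graph of $g$ bijectively onto $G_j$, preserving volume. Hence
\[
\int_{\Rn}|Dv_h|^2dy\le2(1+2L)^2\int_{G_j}|Dv|^2dx.
\]
If $\Psi(y)\in B_s$, then $|y'|\le2s$ and $|y_n|\le(1+5L)s$, so $v_h$ has compact support in $B_r$. By \eqref{eq:B}, the inequality $dy'\le d\Hn$ on the graph, and Lemma \ref{lem:Mazya},
\begin{align*}
\int_{\{|x'|<s\}}|D^2g(x'-h)|\,v(x',g_j(x'))^2dx'
&=\int_{\{|y'|<r\}}|D^2g(y')|\,v_h(y',g(y'))^2dy'\\
&\le32(1+2L)^5K\int_{G_j}|Dv|^2dx.
\end{align*}
Multiply by $\rho_j(h)$, integrate in $h$, and use that $|D^2g_j|\le\rho_j*|D^2g|$ for $|x'|<s$.
\end{proof}

\section{Linear case}\label{sec:linear}

Put $\sigma:=(1-C_0K)^{-1/2}$. The inequality $K<\K_0$ says precisely that $\kappa\sigma<1$. We may therefore fix $\mu>\sigma$ with $\kappa\mu<1$.

\begin{proposition}\label{prop:linear}
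There is $\lambda=\lambda(n,p,\Om)>0$ with the following property. For $f\in L^2(\Om)$, let $Sf$ be the weak solution $w\in W^{1,2}_0(\Om)$ of $\Delta w-\lambda w=f$. Then $S$ is a bounded linear operator from $L^2(\Om)$ to $W^{2,2}(\Om)$, and
\[
\|D^2Sf\|\le\mu\|f\|.
\]
\end{proposition}

\begin{proof}
\underline{Step 1}: A local estimate. We claim that each point of $\overline\Om$ is the center of a ball $B$ such that
\begin{equation}\label{eq:local}
\|D^2(\eta w)\|\le\sigma\|\Delta(\eta w)\|
\end{equation}
for all $\eta\in C^\infty_0(B)$ and all $w\in W^{1,2}_0(\Om)$ with $\Delta w\in C^\infty_0(\Om)$. At an interior point take $B\subset\Om$. Then $\eta w\in C_0^\infty(\Om)$, and integration by parts gives \eqref{eq:local} with constant $1$.

At a boundary point we use the notation of Section \ref{sec:trace} and take $B=B_s$. Consider the open sets
\[
\Om_j:=\Om\setminus\{x\in\overline B:x_n\le g_j(x')\},
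\]
which satisfy $\Om_j\cap B=G_j\cap B$. Let $w_j$ be the orthogonal projection of $w$ onto $W^{1,2}_0(\Om_j)\subset W^{1,2}_0(\Om)$ with respect to the Dirichlet inner product, so that $\Delta w_j=\Delta w$ in $\Om_j$. Each compact subset of $\Om$ lies in $\Om_j$ for all large $j$. Since $C_0^\infty(\Om)$ is dense, it follows that $w_j\to w$ in $W^{1,2}_0(\Om)$.

By (A), the function $z_j:=\eta w_j$ is smooth on $\overline{G_j}$ and vanishes on $\partial G_j$. For $j\ge1/s$, Lemma \ref{lem:boundary} and Lemma \ref{lem:mollified} with $v=|Dz_j|$ give
\[
\int_{G_j}|D^2z_j|^2dx\le\int_{G_j}(\Delta z_j)^2dx+C_0K\int_{G_j}|D^2z_j|^2dx.
\]
All terms are finite, so we may absorb the last one and obtain
\[
\|D^2z_j\|_{L^2(\Om_j)}\le\sigma\big\|\eta\Delta w+2\la D\eta,Dw_j\ra+w_j\Delta\eta\big\|.
\]
The right hand side tends to $\sigma\|\Delta(\eta w)\|$. Now \eqref{eq:local} follows from weak lower semicontinuity on compact subsets of $\Om$.

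\underline{Step 2}: Summation. Cover $\overline\Om$ by finitely many of these balls, and choose smooth functions $\eta_i$, compactly supported in them, with $\sum_i\eta_i^2=1$ on $\overline\Om$. By \eqref{eq:local}, the product rule and Poincar\'e's inequality,
\[
\|\eta_iD^2w\|\le\sigma\|\eta_i\Delta w\|+C\|Dw\|.
\]
Taking the Euclidean norm with respect to the index $i$ yields
\begin{equation}\label{eq:global}
\|D^2w\|\le\sigma\|\Delta w\|+C\|Dw\|.
\end{equation}
The space $C^\infty_0(\Om)$ is dense in $L^2(\Om)$, and $w\in W^{1,2}_0(\Om)$ depends continuously on $\Delta w\in L^2(\Om)$. Hence every $w\in W^{1,2}_0(\Om)$ with $\Delta w\in L^2(\Om)$ belongs to $W^{2,2}(\Om)$ and satisfies \eqref{eq:global}.

\underline{Step 3}: Choice of $\lambda$. If $w=Sf$, then $\Delta w\in L^2(\Om)$ and
\[
\|f\|^2=\|\Delta w\|^2+2\lambda\|Dw\|^2+\lambda^2\|w\|^2.
\]
Together with \eqref{eq:global}, this shows that $S$ is bounded and that $\|D^2w\|\le(\sigma+C\lambda^{-1/2})\|f\|$. It remains to take $\lambda$ so large that $\sigma+C\lambda^{-1/2}\le\mu$.
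\end{proof}

\section{Regularized case}\label{sec:regularized}

For $0<\epsilon<1$, $t\ge0$ and $\xi\in\Rn$, define
\[
a_\epsilon(t):=\Big(\frac{t+\epsilon}{1+\epsilon t}\Big)^{p-2}
\quad\text{and}\quad
F_\epsilon(\xi):=\int_0^{|\xi|}t\,a_\epsilon(t)\,dt.
\]
Then $F_\epsilon\in C^2(\Rn)$. With $t=|\xi|$, its Hessian $A(\xi):=D^2F_\epsilon(\xi)$ has the eigenvalues $a_\epsilon(t),\dots,a_\epsilon(t),a_\epsilon(t)\tau$, where
\[
\tau=1+\frac{ta_\epsilon'(t)}{a_\epsilon(t)}=1+(p-2)\frac{(1-\epsilon^2)t}{(t+\epsilon)(1+\epsilon t)}
\]
lies between $1$ and $p-1$. By Lemma \ref{lem:Cordes}, the continuous functions
\[
\gamma(\xi):=\frac{\tr A(\xi)}{|A(\xi)|^2}\quad\text{and}\quad T(\xi):=I-\gamma(\xi)A(\xi)
\]
satisfy $\gamma>0$ and $|T|\le\kappa$.

Since $\epsilon\le\frac{t+\epsilon}{1+\epsilon t}\le\frac1\epsilon$, the eigenvalues of $A$, and hence also $\gamma$, lie between positive constants that depend on $\epsilon$. In particular $F_\epsilon$ is strictly convex and has quadratic growth. So $\int_\Om F_\epsilon(Dv)\,dx$ has a unique minimizer $u_\epsilon$ in $\varphi+W^{1,2}_0(\Om)$, and $\diverg DF_\epsilon(Du_\epsilon)=0$ weakly.

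\begin{proposition}\label{prop:regularized}
The minimizer $u_\epsilon$ belongs to $W^{2,2}(\Om)$, and
\[
\|D^2(u_\epsilon-\varphi)\|\le C\big(\|D^2\varphi\|+\|u_\epsilon-\varphi\|\big)
\]
with $C$ independent of $\epsilon$.
\end{proposition}

\begin{proof}
For $f\in L^2(\Om)$ set
\[
\Phi(f):=\la T(Dv),D^2v\ra-\Delta\varphi-\lambda(u_\epsilon-\varphi),\qquad\text{where }v=\varphi+Sf.
\]
By Proposition \ref{prop:linear} and the bound $|T|\le\kappa<1$,
\[
\|\Phi(f)\|\le\kappa\mu\|f\|+M,\qquad M:=(1+\sqrt n)\|D^2\varphi\|+\lambda\|u_\epsilon-\varphi\|.
\]
Thus $\Phi$ maps the ball $\{\|f\|\le M/(1-\kappa\mu)\}$ into itself. In the weak topology this ball is compact and metrizable.

We check that $\Phi$ is weakly continuous on it. If $f_k\rightharpoonup f$, then $v_k:=\varphi+Sf_k$ converges to $v$ weakly in $W^{2,2}(\Om)$, and so $Dv_k\to Dv$ in $L^2$ by Rellich's theorem. As $T$ is bounded and continuous, $\phi\,T(Dv_k)\to\phi\,T(Dv)$ in $L^2$ for each $\phi\in L^2(\Om)$. Pairing this with $D^2v_k\rightharpoonup D^2v$ gives $\Phi(f_k)\rightharpoonup\Phi(f)$.

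By (B), the ball contains a fixed point $f$. Let $v=\varphi+Sf$. Since $f=\Delta(v-\varphi)-\lambda(v-\varphi)$, the equation $f=\Phi(f)$ reads
\[
\gamma(Dv)\la A(Dv),D^2v\ra=\lambda(v-u_\epsilon).
\]
The map $DF_\epsilon$ is $C^1$ with bounded derivative, so by the chain rule $\la A(Dv),D^2v\ra=\diverg DF_\epsilon(Dv)$. We test this equation, and the equation of $u_\epsilon$, with $v-u_\epsilon\in W^{1,2}_0(\Om)$. By the convexity of $F_\epsilon$,
\[
0\le\int_\Om\la DF_\epsilon(Dv)-DF_\epsilon(Du_\epsilon),Dv-Du_\epsilon\ra\,dx
=-\lambda\int_\Om\frac{(v-u_\epsilon)^2}{\gamma(Dv)}\,dx.
\]
Therefore $u_\epsilon=v\in W^{2,2}(\Om)$, and $\|D^2(u_\epsilon-\varphi)\|\le\mu\|f\|\le\mu M/(1-\kappa\mu)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $\varphi$ is constant, so is $u$. Otherwise, since \eqref{eq:Dirichlet} and \eqref{eq:main} are homogeneous, we may assume that
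\[
\|D\varphi\|_{W^{1,2}(\Om;\Rn)}+\|D\varphi\|_{L^p(\Om;\Rn)}=1.
\]
The quotient $\frac{t+\epsilon}{1+\epsilon t}$ lies between $1$ and $t$. Hence $ta_\epsilon(t)$ lies between $t$ and $t^{p-1}$, and it tends to $t^{p-1}$ as $\epsilon\to0$ for each $t>0$. Integrating in $t$, we find that
\begin{equation}\label{eq:F}
|\xi|-1\le F_\epsilon(\xi)\le|\xi|^2+|\xi|^p
\quad\text{and}\quad
F_\epsilon(\xi)\to\frac{|\xi|^p}p\ \text{ locally uniformly.}
\end{equation}

\underline{Step 1}: A uniform bound. By \eqref{eq:F} and the minimality of $u_\epsilon$,
\[
\int_\Om|Du_\epsilon|\,dx\le|\Om|+\int_\Om F_\epsilon(D\varphi)\,dx\le|\Om|+2.
\]
Poincar\'e's inequality then shows that $w_\epsilon:=u_\epsilon-\varphi$ satisfies $\|w_\epsilon\|_{L^1(\Om)}\le C$. The embedding $W^{2,2}(\Om)\subset W^{1,2}(\Om)$ is compact, so for every $\delta>0$ we have Ehrling's inequality
\[
\|w_\epsilon\|_{W^{1,2}(\Om)}\le\delta\|D^2w_\epsilon\|+C(\delta,\Om)\|w_\epsilon\|_{L^1(\Om)}.
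\]
Inserting this into Proposition \ref{prop:regularized} with $\delta$ small, we obtain $\|w_\epsilon\|_{W^{2,2}(\Om)}\le C$.

\underline{Step 2}: Let $\epsilon\to0$. Along a sequence, $w_\epsilon\rightharpoonup w$ in $W^{2,2}(\Om)$ and $Dw_\epsilon\to Dw$ almost everywhere, where $w\in W^{1,2}_0(\Om)$ and $\|w\|_{W^{2,2}(\Om)}\le C$. Let $\phi\in C^\infty_0(\Om)$. By \eqref{eq:F}, Fatou's lemma, minimality and dominated convergence,
\begin{align*}
\frac1p\int_\Om|D\varphi+Dw|^pdx
&\le\liminf_{\epsilon\to0}\int_\Om F_\epsilon(Du_\epsilon)\,dx\\
&\le\lim_{\epsilon\to0}\int_\Om F_\epsilon(D\varphi+D\phi)\,dx
=\frac1p\int_\Om|D\varphi+D\phi|^pdx.
\end{align*}
In particular $Dw\in L^p(\Om;\Rn)$. Since $w$ has zero trace and $\Om$ is Lipschitz, $w\in W^{1,p}_0(\Om)$. By density, the first integral is at most the last one for every $\phi\in W^{1,p}_0(\Om)$. Thus $\varphi+w$ minimizes the $p$-energy, and $u=\varphi+w$ by uniqueness. We conclude that $u\in W^{2,2}(\Om)$ and $\|Du\|_{W^{1,2}(\Om;\Rn)}\le C$, which is \eqref{eq:main}. \qed

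\end{document}
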